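\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}

\title[Concentration and approximation for flag square functions]
{Concentration on sublevel sets and optimal bounded approximation for flag square functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the Chang--Wilson--Wolff inequality of Han, Li, Wick and Wu for the Poisson area $S_F$ of a $k$-step flag. For every $k$, exponential integrability with the sharp power $2/k$ holds on the part of a rectangle where the area and its coordinate averages are small. The area need not be bounded.

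For $k=2$, every $f\in L^2$ has, for each $\lambda>0$, an approximant $b$ with $|b|\le\lambda(S_Ff)^2$ and $\|f-b\|_{\BMO_F}\le C/\lambda$. Hence, when $S_Ff\le1$, an error $\varepsilon$ in flag $\BMO$ is achieved with $\|b\|_\infty\le C/\varepsilon$. This order is optimal, which settles a question of those authors. For $k\ge3$ the bound $C/\varepsilon$ is false: the optimal size lies between $\varepsilon^{-1}\log^{1-2/k}(1/\varepsilon)$ and $\varepsilon^{-1}\log^{2k-5}(1/\varepsilon)$.
\end{abstract}

\maketitle

\section{Introduction}

Chang, Wilson and Wolff \cite{CWW} showed that if the Lusin area integral of $f$ is bounded, then $|f-f_Q|^2$ is exponentially integrable on every cube $Q$. Their paper contains two stronger facts. First, the underlying martingale inequality bounds the measure of the set where a martingale is large and its square function is small, whatever the square function does elsewhere. Second, a function with bounded area belongs to the interpolation space $(L^\infty,\BMO)_{1/2,\infty}$.

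The exponential estimate was extended to products by Pipher \cite{P86} and by Li, Pipher and Wu \cite{LPW}, and to flags by Han, Li, Wick and Wu \cite{HLWW}. We determine what becomes of the two stronger facts. The first holds for flags of every length. The second holds for two steps and fails for three or more.

\subsection{Finite flags and the Poisson area}

Let $\mathbb R^N=X_1\oplus\cdots\oplus X_k$ and $V_j=X_j\oplus\cdots\oplus X_k$. Write $B_j$ for the unit ball of $V_j$, $\nabla_j=(\partial_{t_j},\nabla_{V_j})$ and $U_f(\cdot,\mathbf t)=\prod_je^{-t_j\sqrt{-\Delta_{V_j}}}f$. The flag area is given by
$$
S_Ff(x)^2=\int_{(0,\infty)^k}\int_{B_1\times\cdots\times B_k}
\Big|\Big(\prod_jt_j\nabla_j\Big)U_f\Big(x-\sum_jt_ja_j,\mathbf t\Big)\Big|^2\prod_jda_j\frac{dt_j}{t_j}.
$$
Let $R=E_1\times\cdots\times E_k$ be a product of axis-parallel cubes $E_j\subset X_j$. Let $P_j$ be the average over $E_j$ in the $j$th block, and put $Q_R=\prod_j(\Id-P_j)$. Throughout, $c,C>0$ depend only on $k$ and the dimensions.

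\subsection{Concentration on sublevel sets}

The exponential estimate in \cite[Theorem~1]{HLWW} states that $\int_R\exp(c|Q_Rf|^{2/k})\le2|R|$ if $S_Ff\le1$ on all of $R$. We remove this hypothesis. On $R$, put
$$
S_{F,R}f=\prod_{j=1}^k(\Id+P_j)S_Ff .
$$

\begin{mainthm}\label{t:sub}
Let $k\ge1$ and $f\in L^u(\mathbb R^N)$ for some $1\le u<\infty$. For every product $R$ of axis-parallel cubes and every $t>0$,
$$
\frac1{|R|}\int_{\{x\in R:\,S_{F,R}f(x)\le t\}}\exp\Big[c\Big(\frac{|Q_Rf|}t\Big)^{2/k}\Big]\,dx\le2 .
$$
\end{mainthm}

The choice $t=2^k\|S_Ff\|_{L^\infty(R)}$ recovers the estimate of \cite{HLWW}, so the power $2/k$ is sharp. The averages in $S_{F,R}$ are needed even for $k=1$ and $R=[0,1]$. Indeed, take an odd $\psi\in C_c^\infty(-1,1)$ with $\int_0^1\psi=1$, and let $f=\delta^{-3/2}\psi(\cdot/\delta)$ with $\delta$ small. On $[1/2,1]$ we then have $|Q_Rf|=\delta^{-1/2}$ and $S_Ff\le C\delta^{1/2}$.

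The dyadic form of Theorem~\ref{t:sub}, Proposition~\ref{p:sub}, also appears to be new for $k\ge2$. The results of \cite{P86,LPW} use a norm of the square function on the whole rectangle. The recent distribution inequality of Chen \cite{Chen} has quadratic rather than exponential decay.

\subsection{Approximation in flag BMO}

Let $\mathcal S_0$ be the class of functions $g$ with $\widehat g\in C_c^\infty(\{\xi_k\ne0\})$, and put
$$
\|g\|_{H^1_F}=\|S_Fg\|_1,\qquad
\|h\|_{\BMO_F}=\sup\Big\{\Big|\int gh\Big|:g\in\mathcal S_0,\ \|g\|_{H^1_F}\le1\Big\}.
$$
For $k=2$, the area, maximal function and Riesz transform norms on $H^1_F$ are equivalent \cite{HLLW}. Smooth truncation in frequency and then in space, applied with the last of these norms, shows that $\mathcal S_0$ is dense in $H^1_F\cap L^2$. So on $L^2+L^\infty$ our seminorm is equivalent to the one in \cite{HLWW}. Define
$$
\mathcal B_k(\varepsilon)=\sup_{f\in L^2,\ \|S_Ff\|_\infty\le1}\ \inf\{\|b\|_\infty:\|f-b\|_{\BMO_F}\le\varepsilon\}.
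$$
The bound $\mathcal B_k(\varepsilon)\le C/\varepsilon$ expresses the inclusion in $(L^\infty,\BMO_F)_{1/2,\infty}$. It is shown in \cite[Theorem~3 and Remark~6.8]{HLWW} that, for small $\varepsilon$,
\begin{equation}\label{e:known}
c\,\varepsilon^{-1}\le\mathcal B_2(\varepsilon)\le C\varepsilon^{-3}\log^{3/2}(1/\varepsilon),
\end{equation}
and the true order is left open there. We obtain it from a pointwise statement, again with no bound on the area.

\begin{mainthm}\label{t:two}
Let $k\le2$, $f\in L^2(\mathbb R^N)$ and $\lambda>0$. There is a function $b$ such that
$$
|b|\le\lambda(S_Ff)^2\quad\text{almost everywhere},\qquad\|f-b\|_{\BMO_F}\le C/\lambda .
$$
Consequently, $\mathcal B_2(\varepsilon)\simeq\varepsilon^{-1}$ as $\varepsilon\to0$.
\end{mainthm}

\begin{mainthm}\label{t:three}
Let $k\ge3$. For all sufficiently small $\varepsilon>0$,
$$
c\,\varepsilon^{-1}\log^{1-2/k}(1/\varepsilon)\le\mathcal B_k(\varepsilon)\le C\varepsilon^{-1}\log^{2k-5}(1/\varepsilon).
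$$
\end{mainthm}

Thus the optimal power of $\varepsilon$ is $-1$ for every flag, and $\mathcal B_k(\varepsilon)\le C/\varepsilon$ holds exactly when $k\le2$. We do not determine the power of the logarithm for $k\ge3$.

\subsection{The dyadic energy}

Consider a product of $k$ Euclidean spaces, each with a dyadic grid. For a dyadic rectangle $R=I_1\times\cdots\times I_k$, let $\av g_R$ be the mean and $\Delta_R=\Delta_{I_1}\otimes\cdots\otimes\Delta_{I_k}$ the martingale difference. With $0/0=0$, set
$$
(Sg)^2=\sum_R\|\Delta_Rg\|_2^2\frac{\one_R}{|R|},\qquad
\cI(g,w)=\sum_R\frac{\|\Delta_Rg\|_2^2}{\av w_R}.
$$
For $F,g\in L^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:cs}
\Big|\int Fg\Big|^2\le\cI(g,w)\int(SF)^2w .
\end{equation}
In one parameter, $\cI(w,w)$ is one of Buckley's sums \cite{Buckley}. For the link between weighted inequalities and exponential integrability, see \cite{P93,Wilson}. The upper bounds in Theorems~\ref{t:two} and~\ref{t:three} follow by duality from the next estimate.

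\begin{mainthm}\label{t:energy}
Let $g\in L^2$ be real, with $Sg\in L^1$.
\begin{itemize}
\item[(i)] If $k\le2$, then $\cI(g,|g|)\le C\|Sg\|_1$.
\item[(ii)] If $k\ge3$, there is $v$ with $\int v^2\le C\|Sg\|_1$ such that, for all $L\ge1$,
$$
\cI(g,|g|+e^{-L}v^2)\le CL^{2k-5}\|Sg\|_1 .
$$
\end{itemize}
\end{mainthm}

The difficult rectangles are those on which the mean of $w$ is far below $Sg$. We call the logarithm of this ratio the depth. Up to lower-order terms, $\cI$ is the total duration of a family of chains of rectangles that shrink in one variable. On average, a chain lasts no longer than its initial depth. In two parameters, however, a deep rectangle forces long chains in the second variable even after its first side has shrunk. Together these facts bound the mean initial depth.

Section~\ref{s:dyadic} collects the basic dyadic estimates, and Section~\ref{s:sub} proves Theorem~\ref{t:sub}. Sections~\ref{s:carleson} and~\ref{s:chains} prove Theorem~\ref{t:energy}. Section~\ref{s:approx} transfers it to flags. Section~\ref{s:lower} contains the example for $k\ge3$.

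\section{Dyadic square functions and weighted martingales}\label{s:dyadic}

Since $(S_Ff)^2=(S_F\operatorname{Re}f)^2+(S_F\operatorname{Im}f)^2$, we take $f$ real from now on. Hilbert spaces in Sections~\ref{s:dyadic}--\ref{s:chains} are real.

\subsection{Smooth atoms}

An \emph{atom on $R$ with coefficient $c_R$} is a smooth function $A_R$ that vanishes off $R$, has integral zero in each variable, and satisfies $|\partial^\alpha A_R|\le c_R\prod_j\ell(I_j)^{-|\alpha_j|}$ whenever all $|\alpha_j|\le1$. As in \cite[Lemma~4.4]{HLWW}, finite sums of atoms on distinct dyadic rectangles satisfy
\begin{equation}\label{e:atoms}
S\Big(\sum_RA_R\Big)\le C\Big(\sum_Rc_R^2\one_R\Big)^{1/2}.
\end{equation}
Indeed, $\Delta_UA_R=0$ unless $U\subseteq R$, and then $|\Delta_UA_R|\le Cc_R\prod_j\ell(U_j)/\ell(I_j)$. Apply Minkowski's inequality to the sum over the relative generations of $U$ in $R$.

\subsection{Estimates in one variable}

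Let $a$ be a Hilbert-valued function of one Euclidean variable, and let $w>0$. Write $w(J)=\int_Jw$, let $J'$ range over the children of a dyadic cube $J$, and put
$$
\alpha_J=\frac{\av a_J}{\av w_J},\qquad m_J=w(J)|\alpha_J|^2,\qquad
\kappa_J=\kappa_J(a,w)=\sum_{J'}w(J')|\alpha_{J'}-\alpha_J|^2 .
$$
The $\alpha_J$ form a martingale for the measure $w\,dx$. Hence $\kappa_J=\sum_{J'}m_{J'}-m_J$ and
\begin{equation}\label{e:kappa}
\sum_{J\subseteq J_0}\kappa_J\le\int_{J_0}\frac{|a|^2}w .
\end{equation}
On a child $J'$ we have
\begin{equation}\label{e:diff}
\Delta_Ja-\alpha_J\Delta_Jw=\av w_{J'}(\alpha_{J'}-\alpha_J).
\end{equation}

\begin{lemma}\label{l:level}
Let $\lambda>0$. If $\av w_J\le\lambda$, then
\begin{equation}\label{e:two-weights}
\|\Delta_Ja\|_2^2\le C\lambda\big(\kappa_J(a,w+\lambda)+\kappa_J(a,w+2\lambda)\big).
\end{equation}
Consequently,
\begin{equation}\label{e:level}
\frac1\lambda\sum_{J\subseteq J_0,\ \av w_J\le\lambda}\|\Delta_Ja\|_2^2\le C\int_{J_0}\frac{|a|^2}w .
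\end{equation}
If $|a|\le w$, the left side of \eqref{e:level} is at most $C\min\{w(J_0),\lambda|J_0|\}$.
\end{lemma}

\begin{proof}
For $s=1,2$, let $e_s$ be the left side of \eqref{e:diff} for the weight $w+s\lambda$. Since $\av w_{J'}\le C\av w_J$, we have $\|e_s\|_2^2\le C\lambda\kappa_J(a,w+s\lambda)$. Also $\lambda\Delta_Ja=(\av w_J+2\lambda)e_2-(\av w_J+\lambda)e_1$. This proves \eqref{e:two-weights}, and \eqref{e:level} follows from \eqref{e:kappa}. For the last assertion, apply \eqref{e:level} on the maximal cubes $J\subseteq J_0$ with $\av w_J\le\lambda$.
\end{proof}

\begin{corollary}\label{c:weighted}
In $k$ parameters, let $2^{-n}\le w\le2$, where $n\ge0$. For $F\in L^2$,
$$
\int F^2w\le C(n+1)^k\int(SF)^2w .
$$
\end{corollary}

\begin{proof}
Summing \eqref{e:level} over the relevant dyadic values of $\lambda$ gives
$$
\sum_J\frac{\|\Delta_Ja\|_2^2}{\av w_J}\le C(n+1)\int\frac{|a|^2}w .
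$$
For each rectangle $R'$ in the first $k-1$ variables, apply this to $a(z)=\Delta_{R'}g(\cdot,z)\in L^2(R')$ and the weight $\av{w(\cdot,z)}_{R'}$. By induction, $\cI(g,w)\le C(n+1)^k\int g^2/w$. Now take $g=Fw$ in \eqref{e:cs}.
\end{proof}

\section{Concentration on sublevel sets}\label{s:sub}

\subsection{Product martingales}

Stopping times are not available in several parameters. In their place we use the Loomis--Whitney inequality \cite{LW}: if sets $A_1,\dots,A_k$ in a product of $k\ge2$ probability spaces are such that $A_i$ does not depend on the $i$th variable, then $|\bigcap_iA_i|^{k-1}\le\prod_i|A_i|$.

\begin{proposition}\label{p:sub}
Let $F\in L^2$ and $|\Omega|<\infty$, and suppose that $\Delta_RF=0$ unless $R\subseteq\Omega$. For $s,t>0$,
$$
|\{|F|>st,\ SF\le t\}|\le Ce^{-cs^{2/k}}|\Omega| .
$$
\end{proposition}

\begin{proof}
Take $t=1$ and let $E\subseteq\Omega$ be the set on the left. Assume $|E|>0$. On $E$, only rectangles with $|R\cap E|>0$ contribute to $F$, and all sums below run over these.

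\emph{Step 1.} Put $c_R^2=\|\Delta_RF\|_2^2/|R|$. For $R=\prod_jI_j$ let
$$
A_{R,i}=\Big\{x\in R:\sum_{R':\,I_i'\supseteq I_i}c_{R'}^2\one_{R'}(x)\le1\Big\}.
$$
This set contains $R\cap E$, and within $R$ it does not depend on $x_i$. Therefore
$$
|R|\av{\one_E}_R^{1-1/k}\le\max_i|A_{R,i}| .
$$
For $k=1$ this holds because $A_{R,1}=R$. Moreover, $\sum_Rc_R^2\one_{A_{R,i}}(x)\le1$ for every $x$. To see this, take finitely many $R$ with $x\in A_{R,i}$ and use the defining inequality for one whose $i$th side is smallest. Integrating over $\Omega$, we obtain
\begin{equation}\label{e:lw}
\sum_R\|\Delta_RF\|_2^2\,\av{\one_E}_R^{1-1/k}\le k|\Omega| .
\end{equation}

\emph{Step 2.} For $l\ge0$, let $F_l$ be the sum of the $\Delta_RF$ with $2^{-l-1}<\av{\one_E}_R\le2^{-l}$. Corollary~\ref{c:weighted} with $w=\one_E+2^{-l}$, followed by \eqref{e:lw}, gives
$$
\int_EF_l^2\le C(l+1)^k2^{-l}\|F_l\|_2^2\le C(l+1)^k2^{-l/k}|\Omega| .
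$$
For $\sum_{l<n}F_l$ use $w=\one_E+2^{-n}$. On the rectangles in this sum $\av w_R\le2\av{\one_E}_R$, so
$$
\int_E\Big(\sum_{l<n}F_l\Big)^2\le Cn^k\int_E(SF)^2\le Cn^k|E| .
$$
With $n=\lceil k\log_2(2|\Omega|/|E|)\rceil$, the triangle inequality yields $s^2|E|\le\int_EF^2\le Cn^k|E|$. Solving for $|E|$ finishes the proof.
\end{proof}

\subsection{The estimate on a product of cubes}

We use the reconstruction of \cite[Subsection~4.2]{HLWW}, in the form reached in Step~1 of the proof of Proposition~4.5 there. Every $f\in L^2(\mathbb R^N)$ is an $L^2$ limit of sums of at most $C$ functions $G=\sum_{\mathbf I}B_{\mathbf I}$ of the following kind.

There is a nonempty set $\Gamma\subseteq\{1,\dots,k\}$, and $\mathbf I=\prod_{j\in\Gamma}I_j$ ranges over finitely many rectangles from fixed dyadic grids. For fixed $x_{\Gamma^c}$, the function $B_{\mathbf I}$ is an atom on $\mathbf I$ with coefficient $b_{\mathbf I}(x_{\Gamma^c})$. It vanishes unless each $x_j$ lies in $(I_j)_*=\{x\in I_j:\operatorname{dist}_\infty(x,\partial I_j)\ge\ell(I_j)/48\}$. Finally,
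\begin{equation}\label{e:source}
\sum_{\mathbf I}b_{\mathbf I}(x_{\Gamma^c})^2\one_{\mathbf I}(x_\Gamma)\le CS_Ff(x)^2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sub}]
It suffices to prove, for $s,t>0$, that
\begin{equation}\label{e:tail}
|\{x\in R:|Q_Rf|>st,\ S_{F,R}f\le t\}|\le Ce^{-cs^{2/k}}|R| .
\end{equation}

\emph{Step 1.} Let $f\in L^2$. By Fatou's lemma we may replace $Q_Rf$ by one $Q_RG$. We may also assume that every $(I_j)_*$ meets $E_j$. Call a cube $I\subset X_j$ small if $\ell(I)\le\ell(E_j)$, and large otherwise. For $j\in\Gamma$, define an operator $T_I$ in the $j$th block and a function $u_I$ on $E_j$ by
$$
\begin{array}{lll}
T_I=\Id-P_j,& u_I=\ell(E_j)\ell(I)^{-1}\one_I,&\text{if $I$ is large},\\[2pt]
T_I=-P_j,& u_I=\operatorname{dist}(\cdot,\partial E_j)\ell(I)^{-1}\one_I,&\text{if $I$ is small and meets $\partial E_j$},\\[2pt]
T_I=-P_j,& u_I=0,&\text{otherwise}.
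\end{array}
$$
Summing geometric series shows that $\sum_Iu_I^2\le C$.

If $A$ is an atom on $I$ with coefficient one, then $|T_IA|\le C(\Id+P_j)u_I$ on $E_j$. In the first case, average the inequality $|A(x)-A(y)|\le C(u_I(x)+u_I(y))$ over $y\in E_j$. In the second, $I\cap E_j$ contains a cube of side $\ell(I)/48$, so $|P_jA|\le|I|/|E_j|\le CP_ju_I$. In the third, $P_jA=0$. These bounds use only the support of $A$ and the sizes of $A$ and $\nabla A$, together with its cancellation. By the mixed derivative bounds they can be applied in several blocks in turn.

\emph{Step 2.} On $R$ we have $Q_RG=\sum_{\Sigma\subseteq\Gamma}G_\Sigma$, where
$$
G_\Sigma=\prod_{j\notin\Gamma}(\Id-P_j)\sum_{\mathbf I:\ I_j\text{ small for }j\in\Sigma}\ \prod_{j\in\Gamma\setminus\Sigma}T_{I_j}B_{\mathbf I}.
$$
Fix $x_j\in E_j$ for $j\notin\Sigma$. In the remaining variables, $G_\Sigma$ is a sum of atoms on rectangles $\mathbf I_\Sigma\subseteq\prod_{j\in\Sigma}3E_j$, with coefficients
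$$
c_{\mathbf I_\Sigma}=C\prod_{j\notin\Sigma}(\Id+P_j)\sum_{\mathbf I_{\Gamma\setminus\Sigma}}b_{\mathbf I}\prod_{j\in\Gamma\setminus\Sigma}u_{I_j}.
$$
Apply \eqref{e:atoms}, Minkowski's inequality for the averages, Cauchy--Schwarz in $\mathbf I_{\Gamma\setminus\Sigma}$, and \eqref{e:source}. They show that the square function of $G_\Sigma$ in the variables of $\Sigma$ is at most $CS_{F,R}f$ on $R$. For $\Sigma=\emptyset$ they bound $|G_\Sigma|$ itself. Proposition~\ref{p:sub} on each slice now gives \eqref{e:tail}.

\emph{Step 3.} Let $f\in L^u$. We may assume $S_Ff\in L^1(R)$, since otherwise $S_{F,R}f\equiv\infty$. By Fatou's lemma, \eqref{e:tail} passes from $f_n$ to $f$ whenever $f_n\to f$ and $(S_Ff_n-S_Ff)_+\to0$ in $L^1(R)$. If $u\ge2$, we conclude by density, because $S_F$ is bounded on $L^u$ \cite[Theorem~1]{HLWW}. If $u<2$, take mollifications $f_n=\rho_n*f\in L^2$, for which $S_Ff_n\le\rho_n*S_Ff$. This proves \eqref{e:tail} on every smaller concentric rectangle $R'$. Finally, $Q_{R'}f\to Q_Rf$ and $S_{F,R'}f\to S_{F,R}f$ almost everywhere as $R'$ increases to $R$.
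\end{proof}

\section{A Carleson estimate for the energy}\label{s:carleson}

\subsection{A majorant of the square function}

If $R'$ is a dyadic rectangle in a proper, possibly empty, subset of the variables, then $\av g_{R'}$ is a function of the other variables. We write $S\av g_{R'}$ for its square function in those variables. Let $M$ be the dyadic strong maximal operator.

\begin{lemma}\label{l:majorant}
Let $g\in L^2$ and $0<\|Sg\|_1<\infty$. There is $v>0$ with $\int v^2\le C\|Sg\|_1$ such that, for all $R$ and $R'$,
\begin{equation}\label{e:adm}
\av v_R\le A\operatorname*{ess\,inf}_Rv,\qquad S\av g_{R'}\le\av v_{R'}^2,
\end{equation}
where $A=2^{k+1}$.
\end{lemma}

\begin{proof}
Let $Wg(x)$ be the supremum of $S\av g_{R'}$ at $x$, over all $R'$ containing the corresponding coordinates of $x$. The operator $W$ is sublinear. It is bounded on $L^2$ by the inequalities of Minkowski and Doob, and $W\Delta_Rg$ vanishes off $R$.

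We argue as in \cite{CF}. Let $\Omega=\{Sg>\lambda\}$ and $\widetilde\Omega=\{M\one_\Omega>1/2\}$, and put $g_\lambda=\sum_{R\not\subseteq\widetilde\Omega}\Delta_Rg$. Then $Wg=Wg_\lambda$ off $\widetilde\Omega$, and $\|g_\lambda\|_2^2\le2\int_{\Omega^c}(Sg)^2$. Hence
$$
|\{Wg>\lambda\}|\le C|\Omega|+C\lambda^{-2}\int_{\Omega^c}(Sg)^2 .
$$
Integration in $\lambda$ gives $\|Wg\|_1\le C\|Sg\|_1$. Choose $u>0$ with $u^2\ge Wg$ and $\int u^2\le C\|Sg\|_1$. The Rubio de Francia series $v=\sum_{n\ge0}A^{-n}M^nu$ has the required properties.
\end{proof}

To prove Theorem~\ref{t:energy}, it suffices to bound finite partial sums of $\cI(g,w)$ for $w=|g|+e^{-L}v^2$, uniformly in $L$ when $k\le2$. Partition the space into large dyadic rectangles. On each, replace $g,w,v$ by their means over the rectangles of one fine generation. We call the cubes of that generation \emph{terminal}.

We may therefore work on a single rectangle with finitely many generations, with functions satisfying \eqref{e:adm} and
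$$
|g|\le w,\qquad0<e^{-L}v^2\le w .
$$
We call such a triple \emph{admissible}, and we write $\cI=\cI(g,w)<\infty$ and $\cN=\int v^2$. Averaging an admissible triple over a cube in one variable gives an admissible triple in the other variables. In particular, so does fixing a variable. It remains to prove
\begin{equation}\label{e:goal}
\cI\le C\cN\quad(k\le2),\qquad\cI\le CL^{2k-5}\cN\quad(k\ge3).
\end{equation}

\subsection{Induction on the number of variables}

Put $\Lambda_1=1$ and $\Lambda_m=L^{2m-3}$ for $m\ge2$. The use of a cutoff in the next proof goes back to Gundy and Stein \cite{GS} and Merryfield \cite{Mer}.

\begin{proposition}\label{p:carleson}
An admissible triple in $m\le k$ variables satisfies $\cI\le C\Lambda_m\cN$. Moreover, for every $\psi$,
\begin{equation}\label{e:embed}
\sum_R\frac{\|\Delta_Rg\|_2^2}{\av w_R\av v_R^2}\av\psi_R^2\le C\Lambda_m\|\psi\|_2^2 .
\end{equation}
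\end{proposition}

\begin{proof}
For $l\in\mathbb Z$, let $K_m(l)$ be the best constant, over admissible triples and functions $\psi$, in
$$
2^l\sum_{\av w_R\le2^{-l}}\|\Delta_Rg\|_2^2\av\psi_R^2\le K_m(l)^2\,Y,\qquad Y=\int(1+v^2)^2\psi^2 .
$$
Since $\av\psi_R^2\le\av{\psi^2}_R$ and $Sg\le v^2$, we have $K_m(l)^2\le2^l$. The last part of Lemma~\ref{l:level} and the Carleson embedding theorem give $K_1(l)^2\le C2^{-l}$.

\emph{Step 1.} In one variable, write $\psi_J=\av\psi_J$. Expanding the square gives
$$
\sum_{J'}w(J')|\alpha_{J'}\psi_{J'}-\alpha_J\psi_J|^2
=\sum_{J'}m_{J'}\psi_{J'}^2-m_J\psi_J^2-2\psi_J\int\Delta_J\psi\;\alpha_J\cdot\Delta_Ja .
$$
Since $\psi_J(\alpha_{J'}-\alpha_J)=(\alpha_{J'}\psi_{J'}-\alpha_J\psi_J)-\alpha_{J'}(\psi_{J'}-\psi_J)$, telescoping yields
\begin{equation}\label{e:cutoff}
\sum_J\psi_J^2\kappa_J\le2\int\frac{|a|^2\psi^2}w+2\sum_J\sum_{J'}m_{J'}|\psi_{J'}-\psi_J|^2
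+4\sum_J|\psi_J|\,\|\Delta_Ja\|_2\,|\alpha_J|\,\|\Delta_J\psi\|_2 .
\end{equation}
For $u\ge0$ we also have
\begin{equation}\label{e:bessel}
\sum_J(\min_Ju)\|\Delta_J\psi\|_2^2\le\int u\psi^2 .
\end{equation}
This follows by applying Bessel's inequality on each set $\{u>\lambda\}$ and integrating in $\lambda$.

\emph{Step 2.} Let $m\ge2$ and write $R=R'\times J$. For each $R'$, use \eqref{e:two-weights} with $\lambda=2^{-l}$. Then use \eqref{e:cutoff} with $a=\Delta_{R'}g$, the cutoff $\av\psi_{R'}$ and the weights $\av w_{R'}+s2^{-l}$, $s=1,2$. Sum over $R'$, and bound each denominator by means of
$$
(x+2^{-l})^{-1}\le2\sum_{n\le l}2^n\one_{\{x\le2^{-n}\}} .
$$
By \eqref{e:adm}, both $\av v_J$ and $\av v_{J'}$ are at most $C\min_Jv$, pointwise in the other variables. We can therefore estimate the three terms as follows.
\begin{itemize}
\item Applying the definition of $K_{m-1}$ on each slice bounds the first by $CY\sum_{n\le l}K_{m-1}(n)^2$.
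\item For the second, apply it to the triple averaged over $J'$ and the function $\av\psi_{J'}-\av\psi_J$. By \eqref{e:bessel} with $u=(1+v^2)^2$, we get the same bound.
\item For the third, use Cauchy--Schwarz for each $n$. The factor containing $\psi_J\Delta_Ja$ is controlled by $K_m(n)$. The other factor is treated like the second term, with the triple averaged over $J$. The result is $CY\sum_{n\le l}K_m(n)K_{m-1}(n)$.
\end{itemize}
Put $\sigma=\sum_{n\le l}K_{m-1}(n)$ and $K=\sup_{n\le l}K_m(n)<\infty$. We have shown that $K^2\le C\sigma^2+CK\sigma$, so $K\le C\sigma$. By induction, $K_m(l)\le Cl^{m-2}$ for $l\ge1$ and $m\ge2$. Hence $\sum_{l\le2L}K_m(l)^2\le C\Lambda_m$ for every $m\ge1$.

\emph{Step 3.} Fix a set $\Omega$ and a dyadic number $\mu$. Consider the rectangles $R\subseteq\Omega$ with $\mu\le\av v_R^2<2\mu$. On them $\av w_R\ge e^{-L}\mu$, and the set $\Omega_\mu=\Omega\cap\{\mu/A^2\le v^2\le8\mu\}$ has density at least $1/2$. Apply the bounds for $K_m$ to $(g/\mu,w/\mu,v/\sqrt\mu)$ and $\psi=\one_{\Omega_\mu}$. The sum over these rectangles then satisfies
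$$
\sum\frac{\|\Delta_Rg\|_2^2}{\av w_R}\le C\Lambda_m\,\mu|\Omega_\mu| .
$$
Summing over $\mu$ proves $\cI\le C\Lambda_m\cN$. Dividing by $\mu$ before summing shows that the coefficients in \eqref{e:embed} with $R\subseteq\Omega$ add up to at most $C\Lambda_m|\Omega|$. Take $\Omega=\{(M\psi)^2>\lambda\}$ and integrate in $\lambda$ to obtain \eqref{e:embed}.
\end{proof}

This proves \eqref{e:goal} for $k=1$.

\section{Chains of rectangles and the Hardy space bound}\label{s:chains}

\subsection{A measure on chains}

Return to one variable, with finitely many generations. A \emph{chain} is a sequence $J_0\supset\cdots\supset J_n$, $n\ge0$, in which each cube is a child of the previous one and $J_n$ is terminal. Let $\mathbb Q_J$ be the law of the chain that starts at $J$ and has transition probabilities $q_{J'}=w(J')/w(J)$.

\begin{lemma}\label{l:chains}
There is a positive measure $\Pi$ on chains, of total mass $\cF=\int|a|^2/w$, with the following properties.
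\begin{itemize}
\item[(i)] The set of chains containing $J$ has measure $m_J$.
\item[(ii)] If $G\ge0$ and $\int e^G\,d\mathbb Q_J\le2$ for every $J$, then $\int G\,d\Pi\le5\cF$.
\end{itemize}
\end{lemma}

\begin{proof}
We define new transition probabilities $p_{J'}=\rho_{J'}q_{J'}$. If $\alpha_J=0$, take $\rho=1$. Otherwise let $\xi_{J'}=|\alpha_{J'}|/|\alpha_J|$, so that $\sum q_{J'}\xi_{J'}\ge1$. Put $\rho=\xi^2$ where $\xi<1$, and $\rho=1+\gamma(\xi-1)$ elsewhere. The sum $\sum q_{J'}\rho_{J'}$ is at most $1$ for $\gamma=0$. It is at least $1$ for $\gamma=2$, because $\xi^2\ge2\xi-1$. Choose $\gamma\in[0,2]$ so that it equals $1$. Then $\rho\le\xi^2$ and $|\rho-1|\le2|\xi-1|$. Hence
$$
m_Jp_{J'}\le m_{J'},\qquad
m_J\sum_{J'}p_{J'}\log\rho_{J'}\le m_J\sum_{J'}q_{J'}(\rho_{J'}-1)^2\le4\kappa_J .
$$

Let $\beta_{J'}=m_{J'}-m_Jp_{J'}$, and let $\beta_J=m_J$ for the largest cube. Put $\Pi=\sum_J\beta_J\mathbb P_J$, where $\mathbb P_J$ is the law of the chain from $J$ with transitions $p$. Induction on the generation gives (i), and summing (i) over terminal cubes gives the total mass. By the chain rule for the relative entropy $H$ and by \eqref{e:kappa},
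$$
\sum_J\beta_JH(\mathbb P_J|\mathbb Q_J)=\sum_Jm_J\sum_{J'}p_{J'}\log\rho_{J'}\le4\cF .
$$
Now (ii) follows from the entropy inequality $\int G\,d\mathbb P\le H(\mathbb P|\mathbb Q)+\log\int e^G\,d\mathbb Q$.
\end{proof}

Let $\E$ denote the uniform average over the children of $J$, and put $\mathsf x=\av w_{J'}/\av w_J$. The \emph{duration} of $J$ is $h_J=\E(\mathsf x\log\mathsf x)$, with $h_J=0$ for terminal cubes. Since $\E\mathsf x=1$ and $0<\mathsf x\le C$, we have $h_J\simeq\E(\mathsf x-1)^2\le C$. Thus \eqref{e:diff} gives
\begin{equation}\label{e:compare}
\frac{\|\Delta_Ja\|_2^2}{\av w_J}+\kappa_J\simeq m_Jh_J+\kappa_J .
\end{equation}

\subsection{The duration of a chain}

Let $(g,w,v)$ be admissible in $k\ge2$ variables, and fix a direction $i$. For each rectangle $R'$ in the other variables, apply Lemma~\ref{l:chains} to $a=\Delta_{R'}g$ and the weight $\av w_{R'}$. Adding the resulting measures, we get a measure $\Pi_i$ on chains $R_s=R'\times J_s$, $0\le s\le n$. Its mass $\cF_i$ is the integral, in the $i$th variable, of the energies of the $(k-1)$-parameter slices.

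Write $\phi(R)=\log\av w_R$ and $r(R)=\log(1+\av v_R^2/\av w_R)$. A subscript $s$ denotes the value at $R_s$. Let
$$
\tau_s=h_0+\cdots+h_{s-1},\qquad\tau=\tau_n,\qquad Z=\max_s|\phi_s-\phi_0-\tau_s| .
$$
For a family $\mathcal G$ of rectangles, let $\tau_{\mathcal G}=\sum_{R_s\in\mathcal G}h_s$, and let $\cI_{\mathcal G}$ be the part of $\cI$ with $R\in\mathcal G$. By \eqref{e:compare}, \eqref{e:kappa} and Lemma~\ref{l:chains}(i),
\begin{equation}\label{e:time}
\cI_{\mathcal G}+\cF_i\simeq\int\tau_{\mathcal G}\,d\Pi_i+\cF_i .
\end{equation}

\begin{lemma}\label{l:duration}
For every $\epsilon>0$,
$$
\int\big(Z+(\tau-r_0)_+\big)\,d\Pi_i\le\epsilon\cI+C_\epsilon(\cF_i+\Lambda_{k-1}\cN).
$$
\end{lemma}

\begin{proof}
By \eqref{e:time}, it is enough to prove this for $\epsilon\le1/2$ with $C\epsilon\int\tau\,d\Pi_i$ in place of $\epsilon\cI$.

\emph{Step 1.} Taylor's formula in $\epsilon$ gives
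\begin{equation}\label{e:taylor}
\E\,\mathsf x^{1\pm\epsilon}\le1\pm\epsilon h+C\epsilon^2h .
\end{equation}
Hence $\exp(\pm\epsilon(\phi_s-\phi_0-\tau_s)-C\epsilon^2\tau_s)$ are supermartingales under each $\mathbb Q_J$. The maxima $G_\pm$ of their logarithms satisfy $\mathbb Q_J(G_\pm>\lambda)\le e^{-\lambda}$. So Lemma~\ref{l:chains}(ii) applies to $G_\pm/2$. Since $Z\le C\epsilon\tau+(G_++G_-)/\epsilon$, the bound for $Z$ follows.

\emph{Step 2.} Consider one step from $R=R'\times J$ to $R'\times J'$. Put
$$
\mathsf y=\frac{\av v_{R'\times J'}}{\av v_R},\qquad
\vartheta=\frac{\av v_R^2}{\av w_R+\av v_R^2},\qquad
\mathsf z=(1-\vartheta)\mathsf x+\vartheta\mathsf y^2,\qquad
e(R)=(1-\vartheta)h+\vartheta\,\E(\mathsf y-1)^2 .
$$
The increment of $r$ is $\log(\mathsf z/\mathsf x)$. Since $\E\mathsf y=1$ and $\mathsf y\le C$, both $\E(\mathsf z-1)$ and $\E(\mathsf z-1)^2$ lie in $[0,Ce(R)]$. Use $\mathsf z^\epsilon\le1+\epsilon(\mathsf z-1)$, the inequality $|\mathsf x^{1-\epsilon}-1|\le|\mathsf x-1|$, and \eqref{e:taylor}. They give
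\begin{align*}
\sum_{J'}q_{J'}(\mathsf z/\mathsf x)^\epsilon=\E\,\mathsf x^{1-\epsilon}\mathsf z^\epsilon
&\le\E\,\mathsf x^{1-\epsilon}+\epsilon\E(\mathsf z-1)+\epsilon^2\E(\mathsf x-1)^2+\E(\mathsf z-1)^2\\
&\le1-\epsilon h+C\epsilon^2h+Ce(R).
\end{align*}
So Lemma~\ref{l:chains}(ii) applies to the positive part of $\epsilon(r_n-r_0+\tau)-C\epsilon^2\tau-C\sum_{s<n}e_s$. As $r_n\ge0$, we obtain
$$
\int(\tau-r_0)_+\,d\Pi_i\le C\epsilon\int\tau\,d\Pi_i+\frac C\epsilon\Big(\cF_i+\sum_Rm_Re(R)\Big),
\qquad m_R=\frac{|J|\,\|\Delta_{R'}\av g_J\|_2^2}{\av w_R}.
$$
By \eqref{e:compare} and Jensen's inequality,
$$
\sum_Rm_R(1-\vartheta)h\le C\cF_i+C\sum_R\frac{\|\Delta_Rg\|_2^2}{\av v_R^2}\le C\cF_i+C\int\frac{(Sg)^2}{v^2}\le C(\cF_i+\cN).
$$
The rest of $\sum_Rm_Re(R)$ is at most
$$
\sum_J\int_J\sum_{R'}\frac{\|\Delta_{R'}\av g_J\|_2^2}{\av w_R\av v_R^2}\av{\Delta_Jv(\cdot,z)}_{R'}^2\,dz
\le C\Lambda_{k-1}\sum_J\|\Delta_Jv\|_2^2\le C\Lambda_{k-1}\cN .
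$$
Here we applied \eqref{e:embed} to the triple averaged over $J$.
\end{proof}

\subsection{Two parameters}

Let $k=2$. By Proposition~\ref{p:carleson} on slices, $\cF_1+\cF_2\le C\cN$. Call a function $G\ge0$ on the chains in direction $i$ \emph{negligible} if
$$
\int G\,d\Pi_i\le\epsilon\cI+C_\epsilon\cN\qquad\text{for every }\epsilon>0,
$$
with $C_\epsilon$ depending only on $\epsilon$ and the dimensions. By \eqref{e:time}, the bound $\cI\le C\cN$ will follow once $\tau$ is negligible in one direction.

Put $\eta(R)=\log\min_Rv^2$ and define the depth by $\delta(R)=(\eta(R)-\phi(R))_+$. By \eqref{e:adm}, $r\le\delta+C$. Thus constants, $Z$ and $(\tau-\delta_0)_+$ are negligible. Along a chain $\eta_s$ is nondecreasing and $\phi_s\ge\phi_0-Z$, so $\phi_s+\delta_s=\max\{\phi_s,\eta_s\}\ge\phi_0+\delta_0-Z$. It follows that
\begin{equation}\label{e:excess}
X:=\max_s(\phi_n-\phi_s-\delta_s)_+\le(\tau-\delta_0)_++2Z\quad\text{is negligible.}
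\end{equation}

The next lemma goes in the opposite direction. Say that $R^*$ is an \emph{$i$-ancestor} of $R$ if $R^*\supseteq R$, the two rectangles have the same $i$th side, $\delta(R^*)>0$ and $\phi(R)\le\eta(R^*)$. A rectangle of positive depth is its own $i$-ancestor.

\begin{lemma}\label{l:persist}
Let $\sigma$ be a stopping time for the chains in direction $i$, possibly infinite. On $\{\sigma<\infty\}$, let $R^*$ be an $i$-ancestor of $R_\sigma$ determined by $R_0,\dots,R_\sigma$, and put $D=\delta(R^*)$. Then
$$
D\,\one_{\{\sigma<\infty,\ \phi_n-\phi_\sigma<0.9D\}}\quad\text{is negligible.}
$$
\end{lemma}

\begin{proof}
By symmetry take $i=2$. Write $R_\sigma=I\times J$, $R^*=I^*\times J$ and $R_n=I\times K$. Let $B$ be the union of the terminal cubes $K'\subseteq J$ with $\phi(I^*\times K')>\eta(R^*)-D/20$. Since $\phi(R^*)=\eta(R^*)-D$, we have $|B|\le e^{-0.95D}|J|$. We split the event in the statement into two parts.

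\emph{Case 1: $K\subseteq B$.} Given $R_0,\dots,R_\sigma$, the $\mathbb Q$-probability of ending at $K$ is $e^{\phi_n-\phi_\sigma}|K|/|J|$. So this part has conditional probability at most $e^{0.9D}|B|/|J|\le e^{-D/20}$. Lemma~\ref{l:chains}(ii) applies to $D/20$ times its indicator. Its contribution is at most $C\cF_2\le C\cN$.

\emph{Case 2: $K\not\subseteq B$.} Fix the integers $p=\lfloor\eta(R^*)\rfloor$ and $l=\lfloor D\rfloor$. Then $\av w_{I\times K}\le e^{p+l+2}$, and $I$ is contained in a cube $I^*$ with
\begin{equation}\label{e:low}
I^*\times K\subseteq\{v^2\ge e^p\},\qquad\av w_{I^*\times K}\le e^{p+1-l/20}.
\end{equation}
The chains ending at $I\times K$ have measure $|K|\,\|\Delta_I\av g_K\|_2^2/\av w_{I\times K}$. For fixed $K$, take a maximal cube $I^*$ satisfying \eqref{e:low}. The last part of Lemma~\ref{l:level}, summed over dyadic $\lambda\le2e^{p+l+2}$, gives
$$
\sum_{\substack{I\subseteq I^*\\ \av w_{I\times K}\le e^{p+l+2}}}\frac{\|\Delta_I\av g_K\|_2^2}{\av w_{I\times K}}
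\le C|I^*|\sum_\lambda\min\{\lambda,e^{p+1-l/20}\}\le C(l+1)e^{p-l/20}|I^*| .
$$
The maximal cubes are disjoint. Summing over them and over $K$, $p$ and $l$, we bound the contribution of this part by
$$
C\sum_{l\ge0}(l+1)^2e^{-l/20}\sum_{p\in\mathbb Z}e^p|\{v^2\ge e^p\}|\le C\cN .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
We prove \eqref{e:goal}, first for $k=2$. Let $\mathcal G$ be the family of rectangles $R$ that have a $2$-ancestor $R^*$ with $\delta(R)\le\delta(R^*)/2$.

\emph{Step 1: $\tau_{\mathcal G}$ is negligible.} For a chain in direction $2$, let $\sigma$ be its first visit to $\mathcal G$. Choose a corresponding $R^*$ and put $D=\delta(R^*)$. On $\{\sigma<\infty\}$ we have $\phi_n-\phi_\sigma\le D/2+X$. Thus either $\phi_n-\phi_\sigma<0.9D$ or $0.4D\le X$. By Lemma~\ref{l:persist} and \eqref{e:excess}, $D\one_{\{\sigma<\infty\}}$ is negligible. On the same set,
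$$
\tau_{\mathcal G}\le\tau-\tau_\sigma\le D/2+X+2Z,
$$
and $\tau_{\mathcal G}=0$ elsewhere. So $\tau_{\mathcal G}$ is negligible in direction $2$. By \eqref{e:time}, used in both directions, it is also negligible in direction $1$.

\emph{Step 2: $\delta_0$ is negligible in direction $1$.} Consider a chain in direction $1$ with $\delta_0>0$. By Lemma~\ref{l:persist} with $\sigma=0$ and $R^*=R_0$, we may assume that $\phi_n\ge\phi_0+0.9\delta_0$. Now let $\sigma$ be the first index with
$$
\phi_\sigma\ge\phi_0+0.6\delta_0\qquad\text{and}\qquad\delta_\sigma>\delta_0/2 .
$$
Suppose $\sigma<\infty$. Lemma~\ref{l:persist} with $R^*=R_\sigma$ handles the chains with $\phi_n-\phi_\sigma<0.9\delta_\sigma$. For the others $\phi_n\ge\phi_0+1.05\delta_0$, so $\delta_0\le20X$.

Suppose $\sigma=\infty$. If $0.6\delta_0\le\phi_s-\phi_0\le\delta_0$, then $R_0$ is a $2$-ancestor of $R_s$ and $\delta_s\le\delta_0/2$. Hence $R_s\in\mathcal G$. This applies whenever $0.6\delta_0+Z\le\tau_s\le0.9\delta_0-Z$. Since $\tau\ge0.9\delta_0-Z$ and $h_s\le C$, we get
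$$
0.3\delta_0\le\tau_{\mathcal G}+2Z+C .
$$
Thus $\delta_0$ is negligible, and so is $\tau\le\delta_0+(\tau-\delta_0)_+$. By \eqref{e:time}, $\cI\le C\epsilon\cI+C_\epsilon\cN$. A small fixed $\epsilon$ gives $\cI\le C\cN$.

\emph{Step 3: $k\ge3$.} Here $r_0\le L+1$. By induction on $k$, applied to the slices, $\cF_k\le CL^{2k-6}\cN$. Lemma~\ref{l:duration} and \eqref{e:time} give
$$
\cI\le CL\cF_k+C\Lambda_{k-1}\cN\le CL^{2k-5}\cN .\qedhere
$$
\end{proof}

\section{Construction of the approximant}\label{s:approx}

\subsection{Lifting to a product}

Following \cite{MRS}, we lift to $\mathbb V=V_1\times\cdots\times V_k$ through the map $\pi z=z_1+\cdots+z_k$. For $\zeta\in V_j\setminus\{0\}$, let
$$
\mathsf m_j(\zeta)(a,t)=t(-|\zeta|,\mathrm i\zeta)e^{-t|\zeta|-\mathrm ita\cdot\zeta}.
$$
We regard this as a vector in the Hilbert space of square integrable functions on $B_j\times(0,\infty)$ with measure $da\,dt/t$. The map $\mathsf m_j$ is smooth and has constant norm. Dilating $\zeta$ changes it by a unitary operator, and
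\begin{equation}\label{e:orth}
|\langle\mathsf m_j(\zeta),\mathsf m_j(\zeta')\rangle|\le C\frac{|\zeta||\zeta'|}{(|\zeta|+|\zeta'|)^2}.
\end{equation}
Put $\mathsf m(\zeta_1,\dots,\zeta_k)=\bigotimes_j\mathsf m_j(\zeta_j)$. The product Lusin area $S_{\mathbb V}G$ is the pointwise norm of the image of $G$ under the multiplier $\mathsf m$. In the same way, $S_Fg$ comes from the multiplier $\mathsf m(\xi_{V_1},\dots,\xi_{V_k})$.

Let $S_\omega$ be the square function for independent, uniformly shifted random dyadic grids on the $V_j$. Treil \cite[Theorem~1.2]{Treil} proved, for any number of factors, that
\begin{equation}\label{e:treil}
\E_\omega\|S_\omega G\|_1\le C\|S_{\mathbb V}G\|_1 .
\end{equation}

\begin{proposition}\label{p:pairing}
Let $f\in L^2$ and $g\in\mathcal S_0$ be real. If $k\le2$, then
$$
\Big|\int fg\Big|^2\le C\|g\|_{H^1_F}\int(S_Ff)^2|g| .
$$
If $k\ge3$, $L\ge1$ and $\|S_Ff\|_\infty\le1$, then
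$$
\Big|\int fg\Big|^2\le CL^{2k-5}\|g\|_{H^1_F}\big(\|g\|_1+e^{-L}\|g\|_{H^1_F}\big).
$$
\end{proposition}

\begin{proof}
\emph{Step 1.} Choose a Schwartz probability density $\beta$ on $V_2\times\cdots\times V_k$ whose Fourier transform has compact support. Let $\beta_\rho$ be its $L^1$-normalized dilate by $\rho$, and put $G(z)=g(\pi z)\beta_\rho(z_2,\dots,z_k)$. For $k=1$ take $G=g$. After a linear change of variables, $\|S_{\mathbb V}G\|_1$ is the $L^1$ norm of the inverse Fourier transform of
$$
\mathsf m(\xi,\xi_{V_2}+\eta_2/\rho,\dots,\xi_{V_k}+\eta_k/\rho)\,\widehat g(\xi)\widehat\beta(\eta).
$$
As $\rho\to\infty$, this function converges with all its derivatives on a fixed compact support. Hence $\|S_{\mathbb V}G\|_1\to\|S_Fg\|_1$. Fix $\rho$ so that $\|S_{\mathbb V}G\|_1\le2\|g\|_{H^1_F}$.

\emph{Step 2.} Fix a large $\sigma>8\sqrt N$. By \cite[Proposition~2.1]{HLWW}, there are smooth real radial functions $\Phi_j$ on $V_j$, supported in $\overline{B_j}$ and of integral zero, such that
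$$
\int_0^\infty\widehat\Phi_j(t\zeta)\,t|\zeta|e^{-\sigma t|\zeta|}\,\frac{dt}t=1,\qquad\zeta\ne0 .
$$
Let $H(\cdot,\mathbf t)=\prod_jt_j\sqrt{-\Delta_{V_j}}\,e^{-\sigma t_j\sqrt{-\Delta_{V_j}}}f$. The formula
\begin{equation}\label{e:calderon}
f_n(\pi z)=\int_{[1/n,n]^k}\int_{\mathbb V}\prod_j\Phi_{j,t_j}(z_j-y_j)\,H(\pi y,\mathbf t)\,dy\prod_j\frac{dt_j}{t_j}
\end{equation}
defines functions $f_n$ that converge to $f$ in $L^2(\mathbb R^N)$, by Plancherel's identity. Note that $H$ is bounded on this range of $\mathbf t$.

Given the grids, assign to $(y,\mathbf t)$ the dyadic rectangle $R\ni y$ with $4t_j<\ell(I_j)\le8t_j$. The probability $p(\mathbf t)$ that $R$ contains $\prod_j\overline{B(y_j,t_j)}$ does not depend on $y$, and $p(\mathbf t)\ge c$. Insert the indicator of this event, divided by $p(\mathbf t)$, in \eqref{e:calderon}, and call the result $F_\omega$. Then $\E_\omega F_\omega=f_n\circ\pi$.

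Group the parameters according to $R$. By Cauchy--Schwarz, this writes $F_\omega$ as a sum of atoms with coefficients
$$
c_R^2=\frac C{|R|}\int_R\int_{\ell(I_j)/8\le t_j<\ell(I_j)/4}|H(\pi y,\mathbf t)|^2\prod_j\frac{dt_j}{t_j}\,dy .
$$
For $y,z\in R$ we have $|y_j-z_j|<\sigma t_j$. Also, $H(\cdot,\mathbf t)$ is a constant multiple of the mixed time derivative in $S_F$ at the scales $\sigma\mathbf t$. Therefore $\sum_Rc_R^2\one_R(z)\le CS_Ff(\pi z)^2$.

Apply \eqref{e:atoms} and \eqref{e:cs} to finite partial sums of the atoms. These sums are uniformly bounded, so dominated convergence gives, for $w\ge|G|$,
$$
\Big|\int F_\omega G\Big|^2\le C\,\cI(G,w)\int(S_Ff\circ\pi)^2w .
$$

\emph{Step 3.} Choose $w$ as in Theorem~\ref{t:energy}. Take square roots, average in $\omega$, and use Cauchy--Schwarz and \eqref{e:treil}. Since
$$
\int(f_n\circ\pi)G=\int f_ng,\qquad\int(S_Ff\circ\pi)^2|G|=\int(S_Ff)^2|g|,\qquad\|G\|_1=\|g\|_1,
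$$
both estimates follow on letting $n\to\infty$.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem~\ref{t:two}]
By Proposition~\ref{p:pairing}, every real $g\in\mathcal S_0$ satisfies
$$
\Big|\int fg\Big|\le\lambda\int(S_Ff)^2|g|+\frac C\lambda\|g\|_{H^1_F}.
$$
Embed these $g$ diagonally in the direct sum of $L^1((S_Ff)^2dx)$ and $(\mathcal S_0,\|\cdot\|_{H^1_F})$. The Hahn--Banach theorem writes $\int fg=\int bg+\ell(g)$, where $|b|\le\lambda(S_Ff)^2$ and $|\ell(g)|\le C\lambda^{-1}\|g\|_{H^1_F}$. This is the first assertion. Taking $\lambda=C/\varepsilon$ gives $\mathcal B_2(\varepsilon)\le C/\varepsilon$, and the matching lower bound is in \eqref{e:known}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t:three}]
Let $\|S_Ff\|_\infty\le1$ and take $L=3\log(1/\varepsilon)$. For small $\varepsilon$, Proposition~\ref{p:pairing} gives
$$
\Big|\int fg\Big|\le C\varepsilon^{-1}L^{2k-5}\|g\|_1+\frac\varepsilon2\|g\|_{H^1_F}.
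$$
The same application of the Hahn--Banach theorem produces $b$.
\end{proof}

\section{A logarithmic loss for three or more steps}\label{s:lower}

\subsection{A dyadic example}

Work on $[0,1)^k$, with $S$ formed from its dyadic subrectangles. Let $r_{i,t}$ be the $t$th Rademacher function of the $i$th variable. We call $t$ the position. The overlapping sets $\{G_a=1\}$ below are a variant of Carleson's configuration \cite{Carleson}.

\begin{proposition}\label{p:example}
Let $k\ge3$ and let $T$ be a large integer. Put $K=2^T$, $U=\lfloor T^{2/k}\rfloor$ and $D=TU^{k-1}$. There are functions $F,g$ of finitely many $r_{i,t}$, with mean zero in each variable, such that
$$
\|SF\|_\infty^2\le2KD,\qquad\int Fg=KD,\qquad\|g\|_1\le2,\qquad\|Sg\|_1\le CKT^2 .
$$
\end{proposition}

\begin{proof}
\emph{Step 1.} In every variable, reserve the first $2KT$ positions, and follow them by $K$ blocks of $T$ positions. Label the blocks $1,\dots,K$ in the first variable and $K,\dots,1$ in each of the others. To each label $a$ we attach two groups of $T$ signs.
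\begin{itemize}
\item The first group consists of the $r_{1,t}$ with $t$ in block $a$.
\item The second group begins with the $(k-1)U$ \emph{separate} signs $r_{i,t}$, where $i\ge2$ and $t$ is one of the first $U$ positions of block $a$. It continues with the \emph{joint} signs $r_{2,t}\cdots r_{k,t}$ at the next $T-(k-1)U$ positions.
\end{itemize}
Multiply each of these $2KT$ signs by its own product $r_{1,t'}\cdots r_{k,t'}$, with $t'$ a reserved position. From now on we use these modified signs. They are independent and symmetric, and they remain so when any $k-1$ of the variables are fixed.

Let $x_a$, respectively $y_a$, be the indicator that all signs in the first, respectively second, group of $a$ equal $1$. Put $\gamma=(1-1/K)^{K-1}\ge1/e$ and
$$
G_a=\prod_{b<a}(1-x_b)\prod_{b>a}(1-y_b),\qquad w=\frac K\gamma\sum_aG_ax_ay_a .
$$
The functions $G_ax_a$ have disjoint supports, so $0\le w\le eK$. The mean of $w$ in each variable is $1$.

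Let $\Sigma_{1,a}$ be the sum of the first group of $a$. For $i\ge2$, let $\Sigma_{i,a}$ be the sum of the $U$ separate signs of $a$ that come from the $i$th variable. Put
$$
\varphi=\sum_aG_a\Sigma_{1,a}\cdots\Sigma_{k,a}.
$$
In every variable, $G_a$ depends only on positions before block $a$. Hence $\varphi$ has mean zero in each variable, and $(S\varphi)^2=D\sum_aG_a\le KD$. If $G_ax_ay_a=1$, then $G_b=0$ for all $b\ne a$. Therefore
\begin{equation}\label{e:onw}
\varphi=(S\varphi)^2=D\qquad\text{on }\{w>0\}.
\end{equation}

\emph{Step 2.} We show that $\|Sw\|_1\le CT^2$. For $1<p\le2$, the $m$-parameter square function $(\sum_R|\Delta_Rh|^2)^{1/2}$ has norm at most $C(p-1)^{-m}$ on $L^p$. This follows from the martingale transform inequality in each variable and Khintchine's inequality. With $p=1+1/n$, its $L^1$ norm is thus at most $Cn^m$ whenever $\|h\|_1\le2$ and $\|h\|_\infty\le e^{Cn}$.

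Let $\widetilde y_a$ be the average of $y_a$ over its joint signs, and put $\widetilde w=\gamma^{-1}K\sum_aG_ax_a\widetilde y_a$. Then $\|\widetilde w\|_1=1$ and $\widetilde w\le e2^{(k-1)U}$. So $\|S\widetilde w\|_1\le CU^k\le CT^2$.

Next, expand $y_a-\widetilde y_a$ according to the last joint sign that occurs. This writes $w-\widetilde w$ as a sum of terms $u_t\,r_{2,t}\cdots r_{k,t}$, where $u_t$ depends on the variables $2,\dots,k$ only through positions before $t$. Hence $S(w-\widetilde w)$ equals the two-parameter square function in which the last $k-1$ variables count as one. It follows that $\|S(w-\widetilde w)\|_1\le CT^2$.

\emph{Step 3.} Take copies $(w_m,\varphi_m)$, $1\le m\le K$, on consecutive ranges of $3KT$ positions. Put $W_0=1$, $W_m=w_1\cdots w_m$ and
$$
g=W_K-1=\sum_mW_{m-1}(w_m-1),\qquad F=\sum_m\one_{\{W_{m-1}>0\}}\varphi_m .
$$
Clearly $\|g\|_1\le2$. Since $w_m-1$ has mean zero in each variable, $Sg\le\sum_mW_{m-1}Sw_m$. By independence, $\|Sg\|_1\le CKT^2$.

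Similarly, $(SF)^2=\sum_m\one_{\{W_{m-1}>0\}}(S\varphi_m)^2$. By \eqref{e:onw}, every term with $W_m>0$ equals $D$. At most one other term is nonzero, so $(SF)^2\le2KD$. Finally, $F=KD$ on $\{W_K>0\}$ and $\int F=0$. Hence $\int Fg=KD$.
\end{proof}

\subsection{Passage to the Poisson area}

We use a lacunary substitution of the kind introduced by Bourgain \cite{Bourgain}.

\begin{lemma}\label{l:transfer}
Let $F,g$ be real functions of the $r_{i,t}$, $t\le M$, with mean zero in each variable and $\int Fg>0$. There are real $f,g^\flat\in\mathcal S_0$ such that
$$
\|S_Ff\|_\infty\le C\|SF\|_\infty,\quad\|g^\flat\|_1\le C\|g\|_1,\quad\|g^\flat\|_{H^1_F}\le C\|Sg\|_1,\quad\int fg^\flat\ge c\int Fg .
$$
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $F=\sum_{\mathbf t}F_{\mathbf t}\prod_ir_{i,t_i}$, where $F_{\mathbf t}$ depends only on the $r_{i,t}$ with $t<t_i$. Then $(SF)^2=\sum_{\mathbf t}F_{\mathbf t}^2$. Expand $g$ in the same way. Realize the signs as $r_{i,t}=\operatorname{sgn}\cos\theta_{i,t}$ on the torus $\mathbb T^{kM}$ with normalized measure.

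Let a prime denote convolution with a product Fej\'er kernel, and let $\varrho$ be the corresponding Fej\'er mean of $\operatorname{sgn}\cos$. Consider the trigonometric polynomials
$$
F^\circ=\sum_{\mathbf t}F'_{\mathbf t}\prod_i\cos\theta_{i,t_i},\qquad g'=\sum_{\mathbf t}g'_{\mathbf t}\prod_i\varrho(\theta_{i,t_i}).
$$
By convexity, $\sum_{\mathbf t}(F'_{\mathbf t})^2\le\|SF\|_\infty^2$, $\|g'\|_1\le\|g\|_1$ and $\|(\sum_{\mathbf t}(g'_{\mathbf t})^2)^{1/2}\|_1\le\|Sg\|_1$. As the order of the kernel increases, $\int F^\circ g'\to(2/\pi)^k\int Fg$. Fix an order for which the integral exceeds half this limit.

\emph{Step 2.} Both polynomials have the form $h=\sum_{\mathbf t}h_{\mathbf t}\prod_i\varsigma(\theta_{i,t_i})$, where $\varsigma$ has mean zero. Fix unit vectors $e_i\in X_i$ and a nonzero real $\chi$ with $\widehat\chi\in C_c^\infty(\mathbb R^N)$. For large $\Lambda$, put
$$
\theta_{i,t}(x)=\Lambda^{(k-i)M+t}\,x\cdot e_i,\qquad h_\Lambda(x)=\chi(x)h(\theta(x)).
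$$
On the spectrum of each modulated copy of $\chi$ in the term $\mathbf t$, we have
$$
\xi_{V_i}=n_i\Lambda^{(k-i)M+t_i}(e_i+o(1))\qquad(\Lambda\to\infty),
$$
where $n_i\ne0$ is a frequency of $\varsigma$. Thus $h_\Lambda\in\mathcal S_0$. Moreover, $\mathsf m_i(\xi_{V_i})-\mathsf m_i(n_i\Lambda^{(k-i)M+t_i}e_i)$ tends to zero there, together with all its derivatives. By \eqref{e:orth}, terms with different $\mathbf t$ are asymptotically orthogonal. Hence, with an error that tends to zero in $L^1\cap L^\infty$,
$$
S_Fh_\Lambda=|\chi|\Big(\sum_{\mathbf t}h_{\mathbf t}(\theta)^2\prod_is_i(\theta_{i,t_i})^2\Big)^{1/2}+o(1),
\qquad s_i(\theta)=\Big\|\sum_n\widehat\varsigma(n)e^{\mathrm in\theta}\mathsf m_i(ne_i)\Big\| .
$$

For $\varsigma=\cos$ we have $s_i\le C$, which gives the bound for $f=F^\circ_\Lambda$. For $\varsigma=\varrho$ we have $\|s_i\|_2\le C$. Nonnegative adapted sequences satisfy $\E(\sum_tY_t)^{1/2}\le2\E(\sum_t\E_{t-1}Y_t)^{1/2}$, where $\E_{t-1}$ is the conditional expectation \cite[Theorem~20.1]{Burkholder}. Applied in each of the $k$ groups of variables, this bounds the integral of the square root over the torus by $C\|Sg\|_1$.

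Finally, $\int u(x)\Psi(\theta(x))\,dx\to\int u\int\Psi$ for $u\in L^1(\mathbb R^N)$ and continuous $\Psi$. For characters $\Psi$ this is the Riemann--Lebesgue lemma, and the general case follows by density. The three remaining bounds therefore hold for $g^\flat=g'_\Lambda$ and large $\Lambda$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:three}]
Apply Lemma~\ref{l:transfer} to the functions of Proposition~\ref{p:example}. Divide $f$ by $C\sqrt{KD}$, so that $\|S_Ff\|_\infty\le1$. If $\|f-b\|_{\BMO_F}\le\varepsilon$, then
$$
c\sqrt{KD}\le\int fg^\flat\le C\|b\|_\infty+C\varepsilon KT^2 .
$$
Let $\varepsilon_T=c_1T^{-2}\sqrt{D/K}$, with $c_1$ small. Then
$$
\mathcal B_k(\varepsilon_T)\ge c\sqrt{KD}\ge c\,\varepsilon_T^{-1}\frac D{T^2}\ge c\,\varepsilon_T^{-1}T^{1-2/k}.
$$
We have $T\simeq\log(1/\varepsilon_T)$ and $\varepsilon_{T+1}\simeq\varepsilon_T$. Since $\mathcal B_k$ is nonincreasing, the lower bound holds for all small $\varepsilon$.
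\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain} J. Bourgain, \emph{Some remarks on Banach spaces in which martingale difference sequences are unconditional}, Ark. Mat. 21 (1983), 163--168.

\bibitem{Buckley} S. M. Buckley, \emph{Summation conditions on weights}, Michigan Math. J. 40 (1993), 153--170.

\bibitem{Burkholder} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973), 19--42.

\bibitem{Carleson} L. Carleson, \emph{A counterexample for measures bounded on $H^p$ for the bi-disc}, Mittag-Leffler Report No.~7, 1974.

\bibitem{CF} S.-Y. A. Chang and R. Fefferman, \emph{A continuous version of duality of $H^1$ with BMO on the bidisc}, Ann. of Math. 112 (1980), 179--201.

\bibitem{CWW} S.-Y. A. Chang, J. M. Wilson and T. H. Wolff, \emph{Some weighted norm inequalities concerning the Schr\"odinger operators}, Comment. Math. Helv. 60 (1985), 217--246.

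\bibitem{Chen} J. Chen, \emph{Fefferman--Stein type distribution function inequalities on product spaces}, arXiv:2611.11186.

\bibitem{GS} R. F. Gundy and E. M. Stein, \emph{$H^p$ theory for the poly-disc}, Proc. Nat. Acad. Sci. USA 76 (1979), 1026--1029.

\bibitem{HLLW} Y. Han, M.-Y. Lee, J. Li and B. D. Wick, \emph{Maximal functions, Littlewood--Paley theory, Riesz transforms and atomic decomposition in the multi-parameter flag setting}, Mem. Amer. Math. Soc. 279 (2022), no.~1373.

\bibitem{HLWW} Y. Han, J. Li, B. D. Wick and L. Wu, \emph{Chang--Wilson--Wolff and Hoeffding inequalities for flag square functions}, arXiv:2611.39778.

\bibitem{LPW} J. Li, J. Pipher and L. Wu, \emph{Chernoff--Hoeffding inequalities, almost orthogonality and bounded multi-parameter square functions}, arXiv:2611.39239.

\bibitem{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

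\bibitem{Mer} K. G. Merryfield, \emph{On the area integral, Carleson measures and $H^p$ in the polydisc}, Indiana Univ. Math. J. 34 (1985), 663--685.

\bibitem{MRS} D. M\"uller, F. Ricci and E. M. Stein, \emph{Marcinkiewicz multipliers and multi-parameter structure on Heisenberg (-type) groups, I}, Invent. Math. 119 (1995), 199--233.

\bibitem{P86} J. Pipher, \emph{Bounded double square functions}, Ann. Inst. Fourier 36 (1986), no.~2, 69--82.

\bibitem{P93} J. Pipher, \emph{A martingale inequality related to exponential square integrability}, Proc. Amer. Math. Soc. 118 (1993), 541--546.

\bibitem{Treil} S. Treil, \emph{$H^1$ and dyadic $H^1$}, in Linear and Complex Analysis, Amer. Math. Soc. Transl. Ser.~2, vol.~226, 2009; arXiv:0809.3288.

\bibitem{Wilson} M. Wilson, \emph{Weighted Littlewood--Paley Theory and Exponential-Square Integrability}, Lecture Notes in Math. 1924, Springer, 2008.

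\end{thebibliography}

\end{document}
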